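\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sample}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title[The logarithm in the semilinear Zarankiewicz problem]{The power of the logarithm in the semilinear Zarankiewicz problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

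\begin{abstract}
Basit, Chernikov, Starchenko, Tao and Tran proved that a $K_{k,\dots,k}$-free $r$-partite hypergraph on $n$ vertices defined by $s$ linear inequalities has $O(n^{r-1}\log^\beta n)$ edges, with $\beta=s(2^{r-1}-1)$. For graphs the exponent was later lowered to $s-3$, while the known examples give $\lfloor s/2\rfloor-1$.

We close this gap: the infimum of the admissible exponents for graphs is $\lfloor s/2\rfloor-1$, and for even $s$ we obtain the optimal bound $O_s(kn(\log n/\log\log n)^{s/2-1})$. For hypergraphs of any uniformity we obtain the exponent $(s-1)/2+o(1)$, which does not depend on $r$ and is within $1$ of the truth.
\end{abstract}
\maketitle

\section{Introduction}

Let $H=(V_1,\dots,V_r;E)$ be an $r$-partite $r$-uniform hypergraph (an \emph{$r$-hypergraph}) with $r\ge2$ and with $n\ge4$ vertices in total. \emph{Zarankiewicz's problem} is to bound $|E|$ when $H$ contains no complete $r$-hypergraph $K_{k,\dots,k}$. In general one has $|E|=O_{r,k}(n^{r-1/k^{r-1}})$ \cite{KST,Erdos}. Much more is true when the edges are described by linear inequalities.

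\begin{defn}[\cite{BCSTT}]
The hypergraph $H$ is \emph{semilinear, of description complexity $(s,t)$}, if its parts can be identified with subsets of Euclidean spaces, of any dimensions, so that $E$ is a union of $t$ sets, each defined by a system of $s$ strict or non-strict affine linear inequalities.
\end{defn}

Let $\beta(r,s)$ be the infimum of those $\beta\ge0$ for which all such $K_{k,\dots,k}$-free hypergraphs have $O_{r,s,t,k,\beta}(n^{r-1}\log^\beta n)$ edges. The main theorem of Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT} gives
\[\beta(r,s)\le s(2^{r-1}-1).\]
A related bound for graphs was found independently by Tomon and Zakharov \cite{TZ}. Chan and Har-Peled \cite{CH} proved the bound $O_d(kn(\log n/\log\log n)^{d-1})$ for incidence graphs of points and axis-parallel boxes in $\RR^d$, and observed that a construction of Chazelle \cite{Chazelle} matches it. A box is defined by $2d$ inequalities, so $\beta(r,s)\ge\lfloor s/2\rfloor-1$.

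The upper bound for boxes uses the fact that the inequalities come in parallel pairs. For arbitrary inequalities the best bound we know of is $O_s(tkn\log^{s-3}n)$ for $r=2$ and $s\ge3$, due to Chalermsook, Orgo and Zarsav \cite{COZ}. We show that the exponent of the lower bound is the right one.

\begin{thm*}[A]
Let $H$ be a $K_{k,k}$-free semilinear bipartite graph of description complexity $(s,t)$, where $s\ge4$.
\begin{enumerate}
\item If $s$ is even, then $|E|=O_s\big(tkn(\log n/\log\log n)^{s/2-1}\big)$.
\item If $s$ is odd, then $|E|=O_{s,\varepsilon}\big(tkn(\log n)^{(s-3)/2+\varepsilon}\big)$ for every $\varepsilon>0$.
\end{enumerate}
\end{thm*}

This follows from Theorem \ref{thm:graph}. For $t=1$ the first bound is optimal up to a constant factor. The theorem applies to incidences between points and polytopes cut out by translates of $s$ fixed half-spaces (Corollary \ref{cor:poly}). It thus determines, as a function of $s$, the power of the logarithm for polytopes asked for in \cite[Problem 1.3]{BCSTT}.

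\begin{rem}
Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST} proved the bound $O(tkn(\log n/\log\log n)^{m-1})$ for semilinear graphs with one part in $\RR^m$. Their exponent is smaller than ours when $m<\lfloor s/2\rfloor$. For points and orthants in $\RR^s$, which is the general case of $s$ inequalities, it equals $s-1$.
\end{rem}

For hypergraphs we show that the exponent need not grow with $r$, and that each inequality again costs half a power of the logarithm (Theorem \ref{thm:hyper}).

\begin{thm*}[B]
Let $H$ be a $K_{k,\dots,k}$-free semilinear $r$-hypergraph of description complexity $(s,t)$, where $s\ge2$. Then
\[|E|=O_{r,s}\big(tkn^{r-1}(\log n)^{(s-1)/2}(\log\log n)^s\big).\]
\end{thm*}

The bound of \cite[Theorem 2.17]{BCSTT} holds for the wider class of sets of \emph{grid-complexity} $s$ (Definition \ref{def:basic}). In that generality we prove the following (Theorem \ref{thm:mono}).

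\begin{thm*}[C]
If $H$ is $K_{k,\dots,k}$-free and $E$ has grid-complexity $s\ge3$, then $|E|=O_{r,s}(kn^{r-1}\log^{s-3}n)$.
\end{thm*}

In summary, for all $r\ge2$ and $s\ge3$,
\[\beta(2,s)=\Big\lfloor\frac s2\Big\rfloor-1\qquad\text{and}\qquad\Big\lfloor\frac s2\Big\rfloor-1\le\beta(r,s)\le\min\Big\{\frac{s-1}2,\;s-3\Big\}.\]

\begin{rem}
An exponent independent of $r$ was known for intersection hypergraphs of boxes, by Chan, Keller and Smorodinsky \cite{CKS}; see also \cite{CDLSW}. Almost linear bounds for relations definable in $1$-semi-equational theories appear in \cite{GMMTY,Tong}. For general semilinear hypergraphs with $r\ge3$ we know of no earlier improvement on the exponent in \cite{BCSTT}.
\end{rem}

\begin{prob}
For $r\ge3$ and $s\ge5$ our bounds on $\beta(r,s)$ differ by $1/2$ or by $1$. Is $\beta(r,s)=\lfloor s/2\rfloor-1$? Can the $\varepsilon$ in Theorem (A.2) be removed?
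\end{prob}

The source of the factor $1/2$ is as follows. Attach to each edge of a graph the logarithms of the amounts by which it satisfies the $s$ inequalities. After normalization this is a point of $[0,\log n]^s$. Two stars with $D$ edges each give $D^2$ differences of such points, so the pigeonhole principle applies once $D$ is about $\log^{s/2}n$. A coloring lemma reproduces the resulting coincidence at a single edge, where it yields a complete subgraph. Following a walk of nine edges saves three more inequalities.

In Section \ref{sec:mono} we set up the notation and prove Theorem (C). In Section \ref{sec:graph} we prove Theorem (A). In Section \ref{sec:hyper} we prove Theorem (B), where the main extra work is to replace the normalization, which is not available for $r\ge3$. In Section \ref{sec:lower} we record the lower bounds.

\section{Upper bounds for basic sets}\label{sec:mono}

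\subsection{Grids and basic sets}
Logarithms are to base $2$, and $[m]=\{1,\dots,m\}$. An \emph{$r$-grid} is a product $B=B_1\times\dots\times B_r$ of nonempty finite sets, called its \emph{sides}. We always write $n=\sum_j|B_j|$ and $L=\log n$. A \emph{sub-grid} is a product of subsets of the sides, and it is a \emph{$k$-cube} if all these subsets have size $k$. A \emph{$j$-line}, or line in direction $j$, is obtained by fixing all coordinates except the $j$th. The number of lines, summed over all directions, is
\[\delta(B)=\sum_{j}\prod_{l\ne j}|B_l|\le n^{r-1}.\]

\begin{defn}\label{def:basic}
A set $X\subseteq B$ is \emph{basic} if the sides can be linearly ordered so that $X$ is downward closed in the product order. A set has \emph{grid-complexity $s$} if it is an intersection of at most $s$ basic sets.
\end{defn}

The basic sets of \cite{BCSTT}, which are sublevel sets of coordinate-wise monotone functions, are basic in this sense.

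\begin{sample}\label{ex:ql}
A function $v\colon B\to\RR$ is \emph{quasi-linear} if $v(x)=\sum_jf_j(x_j)$ for some $f_j\colon B_j\to\RR$. The sets $\{v>0\}$ and $\{v\ge0\}$ are then basic. As $B$ is finite, adding a small constant turns a non-strict inequality into a strict one. So the edge set of a semilinear hypergraph of complexity $(s,t)$ is a union of $t$ sets $\{v_1>0,\dots,v_s>0\}$ with $v_i$ quasi-linear, and it suffices to bound each of them.
\end{sample}

\begin{thm}\label{thm:mono}
Let $r\ge1$ and $s\ge3$. If $A\subseteq B$ has grid-complexity $s$ and contains no $k$-cube, then $|A|=O_{r,s}\big(k\,\delta(B)\log^{s-3}(2+n/k)\big)$.
\end{thm}

\subsection{The base case $s=3$}
We combine the division into bulky and thin edges, used for graphs in \cite{COZ}, with induction on $r$. We show that $|A|\le6^{r-1}k\delta(B)$. This is clear for $r=1$.

Let $r\ge2$, $B=B'\times B_r$ and $A=X_1\cap X_2\cap X_3$. For each $i$ the fibers $X_i(p)=\{z:(p,z)\in X_i\}$ are initial segments of one ordering of $B_r$. For $(p,z)\in A$ put
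\[N_i(p,z)=\{p'\in B':z\in X_i(p'),\text{ and }X_l(p')\supseteq X_l(p)\text{ for both }l\ne i\}.\]
This set has grid-complexity $3$ in $B'$. Call $(p,z)$ \emph{$i$-bulky} if it contains a $k$-cube.

For fixed $p$ and $i$, fewer than $k$ points $(p,z)$ are $i$-bulky. Otherwise take a set $Z$ of $k$ such values, let $z$ be the last of them in the $i$th ordering, and take a $k$-cube $Q\subseteq N_i(p,z)$. Then $Q\times Z\subseteq A$.

For fixed $z$, let $P$ be the set of $p$ such that $(p,z)$ lies in $A$ and is not $i$-bulky for any $i$. Of any two points of $P$, one has the larger fiber for at least two values of $i$, and so belongs to a set $N_i$ of the other. By induction,
\[|P|^2\le2\sum_{p\in P}\sum_i|N_i(p,z)|\le6^{r-1}k\delta(B')|P|.\]
Hence $|A|\le3k|B'|+6^{r-1}k\delta(B')|B_r|\le6^{r-1}k\delta(B)$.

\subsection{Induction step}
Let $s\ge4$ and let $X$ be one of the basic sets defining $A$. If some side has size less than $k$, then $|A|\le k\delta(B)$. Otherwise choose $M$ with $2^M\le\min_j|B_j|/k<2^{M+1}$. Order the sides according to $X$, and halve each of them repeatedly. At level $m\le M$ this cuts $B$ into $2^{mr}$ cells $C$ with sides of size at most $2|B_j|/2^m$, so that $\delta(C)=O_r(2^{-m(r-1)}\delta(B))$.

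Call a cell \emph{crossing} if it meets both $X$ and its complement. The cells of level $m$ fall into at most $r2^{m(r-1)}$ diagonals in direction $(1,\dots,1)$, and each diagonal has at most one crossing cell. So the sum of $\delta(C)$ over the crossing cells of one level, or over their children, is $O_r(\delta(B))$.

The set $X$ is covered by the crossing cells of level $M$ and the maximal cells contained in $X$. The former have a side of size at most $4k$, so they contain $O_r(k\delta(B))$ points in total. Each of the latter is $B$ or a child of a crossing cell, and inside it $A$ has grid-complexity $s-1$. Summing the inductive bound over the $M+1$ levels proves Theorem \ref{thm:mono}.\qed

\begin{cor}\label{cor:dense}
For all $r,s\ge1$ and $\gamma>0$ there is an integer $C\ge1$ such that, for every $k$, every subset of a $Ck$-cube with grid-complexity $s$ and density at least $\gamma$ contains a $k$-cube.
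\end{cor}
\begin{proof}
If there is no $k$-cube, the density is $O_{r,s}(C^{-1}\log^s(2+rC))$.
\end{proof}

\section{Upper bounds for graphs}\label{sec:graph}

\subsection{Main theorem}
From now on $d=\lfloor s/2\rfloor$ and $n\ge4$.

\begin{thm}\label{thm:graph}
Let $s\ge4$, and let $A\subseteq B_1\times B_2$ have grid-complexity $s$ and contain no $k$-cube. If $s$ is even, then $|A|=O_s(kn(L/\log L)^{d-1})$. If $s$ is odd, then $|A|=O_{s,\varepsilon}(knL^{d-1+\varepsilon})$ for every $\varepsilon>0$.
\end{thm}

\subsection{Two combinatorial lemmas}
In this subsection $r$ is arbitrary. The \emph{mix} of $e^1,\dots,e^r\in B$ is the point $e^*$ whose $j$th coordinate is that of $e^j$. If $v$ is quasi-linear and each $e^j$ lies on the $j$-line through $e$, then
\begin{equation}\label{eq:mix}
v(e^*)=\sum_jv(e^j)-(r-1)v(e).
\end{equation}

\begin{defn}
A \emph{move} in $E\subseteq B$ is an ordered pair $u=(e,e')$ of distinct points of $E$ on a common line. Its \emph{direction} is that of the line, and its \emph{reverse} is $\bar u=(e',e)$. When the moves in $E$ carry labels, a \emph{copy} of $u$ is any move in $E$ with the same label.
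\end{defn}

\begin{lem}\label{lem:copy}
Let the moves in $E$ be labelled by elements of a finite set $\Pi$, and let $K\ge1$. There is $E'\subseteq E$ with $|E|=O_{|\Pi|}(K|E'|)$ and the following property. For any $e_0\in E'$ and any moves $u_1,\dots,u_p$ in $E'$, where $1\le p\le4$, there are $e_1,\dots,e_{p-1}\in E$ and $K$ choices of $e_p\in E$ such that $(e_{m-1},e_m)$ is a copy of $u_m$ for all $m\in[p]$.
\end{lem}
\begin{proof}
Call a nonempty word of at most four labels \emph{available} at $e_0$ if some walk in $E$ from $e_0$ has these labels and has $K$ choices for its last point. Draw an arrow from $e$ to $e'$ if $(e,e')$ is a move whose label, as a one-letter word, is not available at $e$. All out-degrees are less than $K|\Pi|$, so the underlying graph has a proper coloring with $2K|\Pi|$ colors. Refine this coloring by the set of available words. Let $E'$ be the largest class, and let $\mathcal W$ be the set of words available at its points.

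Let $\pi$ be the label of a move $(e,e')$ in $E'$. This move is not an arrow, so $\pi\in\mathcal W$. If $W\in\mathcal W$ has at most three letters, then $W$ is available at $e'$, so $\pi W$ is available at $e$ and lies in $\mathcal W$. The lemma follows by induction on $p$.
\end{proof}

The second lemma produces rapidly growing sequences. Such sequences are a standard tool in semilinear Ramsey theory, see \cite{JT}.

\begin{lem}\label{lem:chain}
For all $p$ and $N$ there is an integer $a\ge1$ with the following property. Let $q\ge2$, let $\Theta$ be a finite set with $|\Theta|\ge q^a$, and let $g_1,\dots,g_p\colon\Theta\to\RR$ be injective. Then there are pairs $\theta_m\ne\theta'_m$ in $\Theta$, $m\in[N]$, such that
\[\frac{g_i(\theta'_{m+1})-g_i(\theta_{m+1})}{g_i(\theta'_m)-g_i(\theta_m)}\ge q\qquad(i\in[p],\ m<N).\]
\end{lem}
\begin{proof}
Say that an element lies \emph{between} two others if it does so under every $g_i$. By repeated use of the Erd\H os--Szekeres theorem on monotone subsequences \cite{ES}, there is $C_p$ such that any $C_p$ elements include one lying between two others. Averaging over subsets of size $C_p$, we find a pair with $\Omega_p(|\Theta|)$ elements between its members. Record this pair, cut each of the $p$ intervals it spans into $\lceil q\rceil$ equal parts, and replace $\Theta$ by the elements in the fullest of the resulting boxes. This loses a factor $q^{O_p(1)}$. Repeat $2^pN$ times, keep $N$ recorded pairs whose differences have the same signs, and list them in reverse order.
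\end{proof}

\subsection{Chains of moves}
We turn to Theorem \ref{thm:graph}. We may assume $\varepsilon\le1/4$, and for even $s$ we put $\varepsilon=1/4$. Fix constants in the following order.
\begin{itemize}
\item $N$ is such that every coloring of the pairs from $[N]$ with $2^{6s}$ colors has a monochromatic set of size $21$ (Ramsey's theorem).
\item $a$ is given by Lemma \ref{lem:chain} for $2s$ and $N$.
\item $b\ge a$ is given by Lemma \ref{lem:chain} for $2s$ and $N+a+2$.
\item $M=\lceil(2b+1)/\varepsilon\rceil$.
\end{itemize}
Put $q=L^{1/M}$. We may assume that $n$, and hence $q$, is sufficiently large in terms of $s$ and $\varepsilon$.

Write $A=X_1\cap\dots\cap X_s$. The fibers of $X_i$ are nested, so the disjoint union of $B_1$ and $B_2$ can be listed in such a way that $(x_1,x_2)\in X_i$ exactly when $x_1$ precedes $x_2$. Let $v_i(x_1,x_2)$ be the position of $x_2$ minus the position of $x_1$. Then $v_i$ is quasi-linear, integer-valued and injective on lines, and $X_i=\{v_i>0\}$. The \emph{height} $h_i=\log v_i$ takes values in $[0,L]$ on $A$.

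\begin{defn}
Let $u=(e,e')$ be a move in $A$ and let $i\in[s]$. The \emph{sign} of $u$ at $i$ is that of $v_i(e')-v_i(e)$. Its \emph{length} $\ell_i(u)$ and its \emph{cancellation} $\kappa_i(u)$ are
\[\ell_i(u)=|h_i(e')-h_i(e)|,\qquad\kappa_i(u)=\log\frac{\max\{v_i(e),v_i(e')\}}{|v_i(e')-v_i(e)|}.\]
A \emph{chain} is a sequence of moves $u_1,u_2,\dots$ with the same direction and the same vector of signs, such that $\ell_i(u_{m+1})\ge q\,\ell_i(u_m)$ for all $i$ and $m$.
\end{defn}

Label a move by its direction, its signs, and the truth values of $\ell_i\le z$ and $\kappa_i\le z$ for all $i\in[s]$ and all $z\in\{q^{-M},q^{1-M},\dots,q^M\}\cup\{\frac12\log q\}$. The number of labels depends only on $s$ and $M$. Lengths and cancellations lie in $[0,q^M]$. So if $u'$ is a copy of $u$, then
\begin{equation}\label{eq:copy}
\ell_i(u')\le\max\{q\,\ell_i(u),1/L\},\qquad\kappa_i(u')\le\max\{q\,\kappa_i(u),1/L\},
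\end{equation}
and the same holds with $u$ and $u'$ exchanged. Let $E'$ be given by Lemma \ref{lem:copy} with $E=A$ and $K=k$. For $j\in\{1,2\}$ write $j'=3-j$.

\begin{prop}\label{prop:walk}
For $j=1,2$ let $(u^j_m)_{m\in[N]}$ be a chain in $E'$ with direction $j$ and sign vector $\mu^j$. Call $i\in[s]$ \emph{$j$-heavy} if $\ell_i(u^j_m)>\ell_i(u^{j'}_m)+1$ for some $m$. Suppose that, for each $j$, the pair $(\mu^1_i,\mu^2_i)$ takes at most three values as $i$ ranges over the $j$-heavy indices. Then $A$ contains a $k$-cube.
\end{prop}
\begin{proof}
Reversing all moves of a chain negates its sign vector and preserves the hypothesis. We may therefore assume, for each $j$, that a pair omitted by the $j$-heavy indices has $-$ as its $j$th entry. Then $\mu^{j'}_i$ is the same for all $j$-heavy $i$ with $\mu^j_i=-$.

By the choice of $N$ we can pass to $21$ values of $m$, renumbered $0,\dots,20$, such that for all $i,j$ each of the statements
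\begin{equation}\label{eq:ramsey}
\ell_i(u^j_m)<1,\qquad\ell_i(u^{j'}_m)<\ell_i(u^j_{m'}),\qquad\kappa_i(u^{j'}_m)<\ell_i(u^j_{m'})
\end{equation}
has the same truth value for all $m<m'$. Let $w^{j'}$ be $u^{j'}_4$ or its reverse, chosen to have sign $-$ at every $j$-heavy $i$ with $\mu^j_i=-$.

Fix $e\in E'$. For $j=1,2$, Lemma \ref{lem:copy} gives a walk $e,e^j_1,e^j_2,e^j_3,e^j_4$ in $A$, called \emph{walk $j$}, whose steps are copies of
\[u^{j'}_{12},\qquad\bar u^j_8,\qquad w^{j'},\qquad u^j_{16}.\]
We say that these steps have \emph{ranks} $12,8,4,16$, and we call a step in direction $j$ a \emph{$j$-step}. There are $k$ choices of $e^j_4$, with distinct $j$th coordinates. So it suffices to show that the mix $e^*$ of $e^1_4$ and $e^2_4$ always lies in $A$. Fix $i\in[s]$ and drop it from the notation. We must show that $v(e^*)>0$.

\begin{claim}
One of the following holds.
\begin{enumerate}[(a)]
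\item All eight steps have length at most $1/q$.
\item Every step has length at least $q$, and is at least $q$ times as long as every step of lower rank.
\item For some $j$ the index $i$ is $j$-heavy, and every $j$-step has length at least $q$ and is at least $q$ times as long as every $j'$-step and every $j$-step of lower rank. Moreover, either
\begin{enumerate}
\item[(c1)] the length of the second step of walk $j$ is at least $q$ times the cancellation of its third step, or
\item[(c2)] the cancellation of every $j'$-step is at least $q$ times the length of every step.
\end{enumerate}
\end{enumerate}
\end{claim}
\begin{proof}
We estimate the original moves, and pass to their copies by \eqref{eq:copy}. Call chain $j$ \emph{short} if the first statement in \eqref{eq:ramsey} is true. A short chain has $\ell(u^j_{16})<q^{-3}$, and any other chain has $\ell(u^j_4)\ge q^4$. If both are short, we get (a). If neither is short and the second statement is true for both $j$, then $\ell(u^{j'}_m)<\ell(u^j_{m+1})\le q^{-3}\ell(u^j_{m+4})$ for $m\le16$, and we get (b).

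In all remaining cases some $j$ satisfies $\ell(u^j_0)\ge\max\{1,\ell(u^{j'}_{16})\}$. As $\ell(u^j_4)\ge q^4\ell(u^j_0)$, the first sentence of (c) follows. If the third statement in \eqref{eq:ramsey} is true for this $j$, then $\kappa(u^{j'}_4)<q^{-3}\ell(u^j_8)$, which gives (c1). If it is false, then $\kappa(u^{j'}_m)\ge\ell(u^j_{20})\ge q^4\ell(u^j_{16})$ for all $m\le16$, which gives (c2).
\end{proof}

Along walk $j$, the $j$th coordinate changes only in the second and fourth steps. Hence
\begin{equation}\label{eq:walk}
v(e^*)=v(e)+\sum_{j=1}^2\big(v(e^j_2)-v(e^j_1)+v(e^j_4)-v(e^j_3)\big).
\end{equation}
The right side has four negative terms. We go through the cases.

\emph{Case (a).} All nine values of $v$ on the right are within a factor $2^{4/q}$ of $v(e)$, so the sum is positive.

\emph{Case (b) with $\mu^j=+$ for some $j$, or case (c) with $\mu^j=+$.} The last step of walk $j$ raises the height by some $\ell\ge q$. The first three steps of either walk have length at most $\ell/q$. So $v(e^j_4)$ exceeds the absolute value of each negative term by a factor of at least $2^{\ell(1-6/q)}>4$.

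\emph{Case (b) with $\mu^1=\mu^2=-$.} Each walk starts by lowering the height by some $\ell\ge q$, and its next two steps have length at most $\ell/q$. So each negative term has absolute value less than $v(e)/4$.

\emph{Case (c1) with $\mu^j=-$.} The second step of walk $j$ raises the height by some $\ell\ge q$, and the first has length at most $\ell/q$. The third step goes down, by the choice of $w^{j'}$, and has cancellation at most $\ell/q$. Therefore
\[v(e^j_2)-v(e^j_3)\ge2^{\ell(1-2/q)}v(e),\qquad v(e^j_1)\le2^{\ell/q}v(e).\]
Walk $j'$ starts with a downward $j$-step that is at least $q$ times as long as each of the next two steps. So $v(e^{j'}_1)$ and $v(e^{j'}_3)$ are less than $v(e)$, and \eqref{eq:walk} is positive.

\emph{Case (c2).} By \eqref{eq:walk}, $v(e^*)-v(e^j_4)$ is a signed sum of the increments of $v$ along the four $j'$-steps. Let $\ell\ge q$ be the largest length of a step. Each of these increments has absolute value at most $2^{4\ell-q\ell}v(e)$, whereas $v(e^j_4)\ge2^{-4\ell}v(e)$. So again $v(e^*)>0$.
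\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}
Let $D=(4ML/\log L)^{d-1}$ for even $s$, and $D=L^{d-1+\varepsilon}$ for odd $s$. Since $|A|=O_{s,\varepsilon}(k|E'|)$, it suffices to find a $k$-cube in $A$ when $|E'|\ge Dn$. In that case there is, for $j=1,2$, a set $T_j$ of at least $D$ points of $E'$ on a $j$-line.

Classify the pairs $(p_1,p_2)\in T_1\times T_2$ by the integers $\lfloor h_i(p_1)-h_i(p_2)\rfloor$, $i\le s-3$. For either parity of $s$, some class has size at least
\[D^2/(3L)^{s-3}\ge L^\varepsilon\ge q^{2b}.\]
View this class as a bipartite graph. By K\H onig's theorem it contains a matching or a star with at least $q^b$ edges.

\medskip\noindent\emph{A matching.} Apply Lemma \ref{lem:chain} to the matching and the $2s$ functions $h_i(p_j)$. We obtain chains $(u^1_m)$ and $(u^2_m)$ with $|\ell_i(u^1_m)-\ell_i(u^2_m)|<1$ for all $i\le s-3$. Only the last three indices can be heavy, so Proposition \ref{prop:walk} applies.

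\medskip\noindent\emph{A star.} By symmetry we may assume that $T_1$ contains at least $q^b$ points whose heights $h_i$ differ by less than $1$ for each $i\le s-3$. Lemma \ref{lem:chain} gives a chain $w_1,\dots,w_{N+a+2}$ among these points. Let $S$ be the set of indices at which its sign is $-$. Reversing the moves if necessary, we have $|S|\le d$.

Suppose first that $\ell_i(w_1)\le1/q$ for all $i$. Choose $S'\supseteq S$ of size $d$, and choose $i_0\in S'$. The interval $[0,L]$ is covered by at most $3ML/\log L$ intervals of length $\frac12\log q$, and $D>(3ML/\log L)^{d-1}$. So some move $u$ in $T_2$ has $\ell_i(u)\le\frac12\log q$ for all $i\in S'\setminus\{i_0\}$. Orient it to have sign $+$ at $i_0$. Fix $e\in E'$, and take $k$ copies $(e,e^1)$ of $w_1$ and $k$ copies $(e,e^2)$ of $u$. Each mix satisfies $v_i(e^*)=v_i(e^1)+v_i(e^2)-v_i(e)$. This is positive for $i\notin S'$ and for $i=i_0$, because one of the two moves has sign $+$. For the other $i$, the labels show that it is at least $(2^{-1/q}+q^{-1/2}-1)v_i(e)>0$. We have found a $k$-cube.

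Suppose now that $\ell_{i_1}(w_1)>1/q$ for some $i_1$. Let $(u^1_m)$ consist of the last $N$ moves $w_m$, so that $\ell_{i_1}(u^1_m)\ge q^{a+1}$ for all $m$. We choose $T\subseteq T_2$ with $|T|\ge q^a$ by pigeonholing, as follows.
\begin{itemize}
\item If $s$ is odd or $|S|<d$, fix $\lfloor h_i\rfloor$ for all but one $i\in S$. We can keep at least $D/(2L)^{\max\{|S|-1,0\}}\ge2^{-d}L^\varepsilon\ge q^a$ points.
\item If $|S|=d=s/2$, we may assume $i_1\in S$, after reversing the moves if necessary. Fix $\lfloor h_{i_1}/q^{a+1}\rfloor$, and fix $\lfloor h_i\rfloor$ for $d-2$ further indices $i\in S$. We can keep at least $Dq^{a+1}/(2L)^{d-1}\ge q^{a+1}/(\log L)^{d-1}\ge q^a$ points.
\end{itemize}
Let $(u^2_m)_{m\in[N]}$ be a chain in $T$, given by Lemma \ref{lem:chain}. At most one index in $S$ is $2$-heavy, so the $2$-heavy indices omit one of the pairs $(-,+)$ and $(-,-)$. Only the last three indices can be $1$-heavy. Proposition \ref{prop:walk} applies, and the proof is complete.\qed

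\subsection{An application}

\begin{cor}\label{cor:poly}
Fix $s\ge4$ half-spaces in a Euclidean space of any dimension. Take points and polytopes, $n$ in total, where each polytope is an intersection of translates of these half-spaces. If the incidence graph is $K_{k,k}$-free, then the number of incidences satisfies the bounds of Theorem \ref{thm:graph}.
\end{cor}
\begin{proof}
Membership of a point in a translate of a fixed half-space is a basic relation between the point and the translate.
\end{proof}

\section{Upper bounds for hypergraphs}\label{sec:hyper}

\subsection{Main theorem}

\begin{thm}\label{thm:hyper}
Let $r,s\ge2$, and let $v_1,\dots,v_s$ be quasi-linear functions on an $r$-grid $B$. If $A=\{v_1>0,\dots,v_s>0\}$ contains no $k$-cube, then
\[|A|=O_{r,s}\big(k\,\delta(B)L^{(s-1)/2}(\log L)^s\big).\]
\end{thm}

Implied constants in this section depend only on $r$ and $s$. After subtracting a small constant and perturbing the summands, we may assume that each $v_i$ is \emph{generic}, meaning nowhere zero and injective on lines.

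For $r\ge3$ we cannot replace the summands by positions in a list, and $v_i$ may take about $n$ different orders of magnitude on a line. The next proposition supplies a substitute for the height that takes only $O(L)$ values.

\begin{defn}
A tuple of vectors $(a_j,b_j)\in\ZZ^2$, $j\in[r]$, is \emph{safe} if some $a_j$ is positive, or all $a_j$ vanish and some $b_j$ is positive, or all $a_j$ and $b_j$ vanish.
\end{defn}

Safety depends only on the signs of the entries. A tuple whose sum is lexicographically nonnegative is safe.

\begin{prop}\label{prop:one}
Let $v$ be a generic quasi-linear function, and let $E\subseteq\{v>0\}$. There are a set $E'\subseteq E$ with $|E|=O(|E'|\log L)$, a map $\sigma$ from $E'$ to an axis-parallel rectangle in $\ZZ^2$ with $O(L)$ points, and a family $\mathcal F$ of pairwise disjoint sub-grids that lie in $\{v>0\}$ and cover $E'$, such that the following hold.
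\begin{enumerate}
\item Let $e,e^1,\dots,e^r\in E'$, with $e^j$ on the $j$-line through $e$. If the tuple $(\sigma(e^j)-\sigma(e))_j$ is safe, then the mix satisfies $v(e^*)>0$.
\item Two points of $E'$ on a common line with the same value of $\sigma$ lie in the same member of $\mathcal F$.
\item Every line of $B$ meets $O(L)$ members of $\mathcal F$.
\end{enumerate}
\end{prop}

\subsection{The case of one inequality}
We prove Proposition \ref{prop:one}. The bookkeeping borrows from heavy-path decompositions \cite{ST} and from alphabetic codes \cite{GM}.

Identify each $B_l$ with a set of reals, so that $v(x)=x_1+\dots+x_r$. If $y$ is the $m$th smallest element of $B_l$, let $\phi(y)\in[0,L]$ be the exponent of the largest power of $2$ dividing $m$. An interval meeting $B_l$ contains a unique element of $B_l$ that maximizes $\phi$, called its \emph{top}. If the top is $y$ and $m\ge1$, the interval contains at most $2^m$ elements on which $\phi$ equals $\phi(y)-m$. For $c\in B$ put $\phi(c)=\sum_l\phi(c_l)\in[0,rL]$.

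Let $R=10r$. Given $c,x\in B$, write $\xi_0=v(c)$ and $\xi_l=x_l-c_l$ for $l\in[r]$, so that $v(x)=\xi_0+\dots+\xi_r$.

\begin{defn}
For $j\in[r]$ and $c\in B$, the \emph{cone} $\Gamma_j(c)$ consists of those $x\in B$ for which:
\begin{itemize}
\item some integer $g$ satisfies $R|\xi_l|\le2^g\le\xi_j$ for all $l\in\{0,\dots,r\}\setminus\{j\}$;
\item for every $l\in[r]$, the element $c_l$ is the top of $[c_l-R^2\xi_j,\,c_l+R^2\xi_j]$.
\end{itemize}
\end{defn}

On $\Gamma_j(c)$ we have $0.9\,\xi_j\le v(x)\le1.1\,\xi_j$. At the cost of a factor $r+1$ in $|E|$, and after renumbering the sides, we may assume that either no point of $E$ lies in a cone, or every point of $E$ lies in a cone $\Gamma_1(c)$.

\medskip\noindent\textbf{Case 1: no point of $E$ lies in a cone.}
For $x\in E$ let $\lambda\in2^{\ZZ}$ satisfy $10R\lambda\le v(x)<20R\lambda$, and let $a_l=\lfloor x_l/\lambda\rfloor$. The \emph{cell} of $x$ is the sub-grid $B\cap\prod_l[a_l\lambda,(a_l+1)\lambda)$, regarded as carrying the data $(\lambda,a)$. On this cell $9R\lambda<v<21R\lambda$. Let $P=R^5$. The \emph{center} of the cell is the point $c$ for which $c_l$ is the top of $Q_l=[(a_l-P)\lambda,(a_l+P)\lambda]$.

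Color $x$ by the residues of $\log\lambda,a_1,\dots,a_r$ modulo $P$. Let $E'$ be the largest color class, let $\mathcal F$ consist of the cells of its points, and put $\sigma(x)=(\phi(c),0)$.

\begin{claim}
Suppose that two different cells in $\mathcal F$, with scales $\lambda'\le\lambda$ and centers $c'$ and $c$, meet a common line. Then $\lambda'\le2^{-P}\lambda$ and $\phi(c')<\phi(c)$.
\end{claim}
\begin{proof}
Let $y'$ and $y$ be points of the two cells on a $j$-line. Then $|y_j-y'_j|=|v(y)-v(y')|<21R\lambda$. If $\lambda=\lambda'$, the residues force $a=a'$. So $\lambda'<\lambda$, and then $\lambda'\le2^{-P}\lambda$. It follows that $Q'_l\subseteq Q_l$ for all $l$. Hence $\phi(c')\le\phi(c)$, with equality only if $c=c'$.

Suppose $c=c'$. Then $|c_l-y'_l|\le(P+1)\lambda'$ for all $l$, and so $|v(c)|\le\lambda$. Let $x\in E'$ be a point whose cell is the larger one. Relative to $c$ it has $|\xi_l|\le2\lambda$ for all $l\ne j$, and hence $9R\lambda\le\xi_j\le21R\lambda$. There is a power of $2$ between $2R\lambda$ and $9R\lambda$, and each interval $[c_l-R^2\xi_j,c_l+R^2\xi_j]$ lies in $Q_l$. Thus $x\in\Gamma_j(c)$, a contradiction.
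\end{proof}

The claim gives (2) and (3). Together with the bounds for $v$ on a cell, it also shows that the cells are disjoint. For (1), if $\sigma$ increases from $e$ to some $e^j$, then $v(e^j)>rv(e)$ and \eqref{eq:mix} is positive. Otherwise all the values of $\sigma$ agree, so every $e^j$, and hence $e^*$, lies in the cell of $e$.

\medskip\noindent\textbf{Case 2: every point of $E$ lies in a cone $\Gamma_1(c)$.}
For $x\in\Gamma_1(c)$ put
\[g^-(x)=\Big\lceil\log\big(R\max_{l\ne1}|\xi_l|\big)\Big\rceil,\qquad g^+(x)=\lfloor\log\xi_1\rfloor,\]
where $l=0$ is included in the maximum. Then $g^-(x)\le g^+(x)$.

For each $c$ we put weights on the integers. Suppose that $l\in[r]$, $y\in B_l\setminus\{c_l\}$, and $c_l$ is the top of the closed interval between $y$ and $c_l$. Then $y$ contributes $4^{\phi(y)-\phi(c_l)}$ to every integer within distance $R$ of $\log|y-c_l|$. In addition, the integer $\lceil\log(R|\xi_0|)\rceil$ receives weight $1$. The total weight is at most $r(2R+1)\sum_{m\ge1}2^m4^{-m}+1<R^2$. So we can lay out consecutive half-open intervals $I_g\subseteq(0,1)$, in increasing order of $g$, where the length of $I_g$ is the weight of $g$ divided by $R^2$. Put
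\[J(x)=\bigcup_{g^-(x)\le g\le g^+(x)}I_g.\]
This interval is nonempty, because $y=x_1$ contributes to $g^+(x)$. It contains a unique dyadic rational $\rho(x)$ of least denominator. Write this denominator as $2^{w(x)}$, where $w(x)\ge1$. If some $y\in B_l$ contributes to $g^-(x)$ or $g^+(x)$, the resulting lower bound on the length of $J(x)$ gives
\begin{equation}\label{eq:depth}
w(x)\le2(\phi(c_l)-\phi(y))+R.
\end{equation}
In particular $w(x)\le2L+R$.

\begin{claim}\label{claim:cone}
Let $x\in\Gamma_1(c)$ and $x'\in\Gamma_1(c')$ lie on a common line, where $c\ne c'$ and $\xi'_1\le\xi_1$. Then $\xi'_1<\xi_1/R$ and $w(x)\le2R(\phi(c)-\phi(c'))$.
\end{claim}
\begin{proof}
For all $l\in[r]$ we have $|x_l-x'_l|\le1.1\,\xi_1$, and so $|c_l-c'_l|<4\xi_1$. By the second condition in the definition of a cone, applied first to $x$ and then to $x'$,
\begin{equation}\label{eq:far}
c_l\ne c'_l\quad\Longrightarrow\quad\phi(c'_l)<\phi(c_l)\ \text{ and }\ |c_l-c'_l|>R^2\xi'_1.
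\end{equation}
Hence $\xi'_1<4\xi_1/R^2<\xi_1/R$ and $\phi(c)-\phi(c')\ge1$.

If the line is not a $1$-line, let $l=1$. If it is a $1$-line, let $l\ne1$ maximize $|\xi_l|$. When $l=0$, the weight of $g^-(x)$ is at least $1$, so $w(x)\le R$ and we are done. Otherwise $x_l=x'_l$, and we check that $c_l\ne c'_l$. For $l=1$ this holds because $\xi_1\ne\xi'_1$. For $l\ge2$, the equality $c_l=c'_l$ would give $|\xi_m|,|\xi'_m|\le\xi'_1/R$ for all $m\ne1$. Then $|v(c)-v(c')|$ and all $|c_m-c'_m|$ with $m\ge2$ would be at most $2\xi'_1/R$, and so $|c_1-c'_1|\le\xi'_1$. By \eqref{eq:far} this forces $c=c'$.

Now \eqref{eq:far} gives $|c_l-c'_l|>R^2|x_l-c'_l|$, so $|c'_l-c_l|$ is within a factor $2$ of $|\xi_l|$. Thus $y=c'_l$ contributes to $g^+(x)$ if $l=1$, and to $g^-(x)$ if $l\ge2$. The claim follows from \eqref{eq:depth} and \eqref{eq:far}.
\end{proof}

Since $v$ is comparable to $\xi_1$, the case $x=x'$ shows that the cones $\Gamma_1(c)$ are disjoint. Call $(c,\rho(x))$ the \emph{key} of $x\in\Gamma_1(c)$.

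For points of one cone on one line the intervals $J(x)$ are nested, so $w(x)$ determines $\rho(x)$. List the cones meeting a given line in decreasing order of $\phi(c)$. By Claim \ref{claim:cone}, each cone except the last accounts for at most $2R(\phi(c)-\phi(c'))$ keys on the line, where $c'$ belongs to the next cone. The last accounts for at most $2L+R$. Summing, we see that only $O(L)$ keys occur on any line.

Color $x\in E$ by an index $l_0\ne1$ maximizing $|\xi_{l_0}|$, and by the power $W$ of $2$ with $W\le w(x)<2W$. There are $O(\log L)$ colors. Let $E'$ be the largest class, and put
\[\sigma(x)=\big(\lfloor2R\phi(c)/W\rfloor,\,-w(x)\big).\]
The values of $\sigma$ lie in a rectangle with at most $(2RrL/W+1)W=O(L)$ points. By Claim \ref{claim:cone}, if two points of $E'$ on a line lie in different cones, then the first component of $\sigma$ is strictly larger at the point with larger $\xi_1$.

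For each key $(c,\rho)$ occurring in $E'$, put into $\mathcal F$ the smallest sub-grid containing all points of $E'$ with this key. Then (2) holds. We check that every point $y$ of this sub-grid has the same key. Let $\rho\in I_g$. Each coordinate of $y$ comes from a point of $\Gamma_1(c)$ with $g^-\le g\le g^+$, so $y\in\Gamma_1(c)$. Take $x,x'\in E'$ with this key such that $x_1=y_1$ and, if $l_0\ne0$, $x'_{l_0}=y_{l_0}$. Then
\[g^-(x')\le g^-(y)\le g\le g^+(y)=g^+(x).\]
So $\rho\in J(y)\subseteq J(x)\cup J(x')$, and $\rho(y)=\rho$. It follows that the members of $\mathcal F$ are disjoint, lie in $\{v>0\}$, and satisfy (3).

It remains to prove (1). If the first component of $\sigma$ increases from $e$ to some $e^j$, then $v(e^j)>rv(e)$ by Claim \ref{claim:cone}, and \eqref{eq:mix} is positive. Otherwise all $r+1$ points lie in one cone. If $g^-(e^l)\le g^+(e^1)$ for all $l\ge2$, then $e^*$ lies in this cone as well, and we are done.

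Suppose instead that $g^-(e^l)>g^+(e^1)$ for some $l\ge2$. Then $g^-(e^l)>g^-(e^1)=g^-(e)$. So $l=l_0$, because within $E'$ and one cone the value of $g^-$ is determined by $\xi_{l_0}$. Now $J(e^1)$ and $J(e^l)$ are disjoint subsets of $J(e)$, and $J(e^m)=J(e)$ for all other $m$. Thus $w(e^m)\ge w(e)$ for all $m$. One of these inequalities is strict, since $J(e^1)$ or $J(e^l)$ misses $\rho(e)$. This contradicts safety, and Proposition \ref{prop:one} is proved.\qed

\subsection{Proof of Theorem \ref{thm:hyper}}
Apply Proposition \ref{prop:one} to $v_1,\dots,v_s$ in turn, starting from $A$. We obtain $E\subseteq A$ with $|A|=O(|E|(\log L)^s)$, maps $\sigma_i$ on $E$, and families $\mathcal F_i$. For $e\in E$ let $G(e)$ be the intersection of the members of $\mathcal F_1,\dots,\mathcal F_{s-1}$ that contain $e$. Any two of these sub-grids are equal or disjoint.

Let $K=Ck$, with $C$ given by Corollary \ref{cor:dense} for $r-1$, $s$ and $\gamma=2^{-s-2}$. Call a direction $j$ \emph{rich} for $e\in E$ if the $j$-line through $e$ contains at least $2K$ points $e'\in G(e)$ with $v_s(e')>v_s(e)$.

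The next lemma rests on the observation that, of two points of $\RR^s$, one is smaller than the other in at most $d$ coordinates. The same halving underlies Seidel's proof of the asymptotic upper bound theorem \cite{Seidel}.

\begin{lem}\label{lem:rich}
Only $O(k\delta(B)L^{d-1})$ points of $E$ have $r-1$ or more rich directions.
\end{lem}
\begin{proof}
By symmetry it suffices to count the points $e$ for which $1,\dots,r-1$ are rich. For each sub-grid $G=G_1\times\dots\times G_r$ of the form $G(e)$ and each $j<r$, order $G_j$ so that $v_s$ increases, and cut it into consecutive blocks of size $K$, the last possibly smaller. A \emph{tile} is a set $T\times\{z\}$, where $T$ is a product of blocks and $z\in G_r$. The tiles are pairwise disjoint. Call a tile \emph{full} if $T$ is a $K$-cube and the tile lies in $A$.

If a tile contains one of our points $e$, then replacing each of its blocks by the next one gives a full tile. This replacement is injective, so it suffices to bound the total size of the full tiles.

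For $S\subseteq[s]$ of size $d$, call a point $(p,z)$ of a full tile $T\times\{z\}$ \emph{$S$-good} if the set
\begin{equation}\label{eq:good}
\{p'\in T:v_i(p',z)\ge v_i(p,z)\text{ for all }i\notin S\}
\end{equation}
contains a $k$-cube. Write $p\to p'$ if $v_i(p',z)<v_i(p,z)$ for at most $d$ indices $i$. For any $p,p'\in T$ we have $p\to p'$ or $p'\to p$. So at least a third of the points $p\in T$ have out-degree at least $|T|/4$. For such $p$, one of the sets \eqref{eq:good} has density at least $2^{-s-2}$, and Corollary \ref{cor:dense} shows that $(p,z)$ is $S$-good. It therefore suffices to show that, for fixed $p$ and $S$, only $O(kL^{d-1})$ points $(p,z)$ are $S$-good.

Let $i_0=\max S$. Classify these values $z$ by the members of $\mathcal F_i$, $i\in S\setminus\{i_0\}$, that contain $(p,z)$. By Proposition \ref{prop:one}(3) there are $O(L^{d-1})$ classes. In a class $Z$, take $z$ minimizing $v_{i_0}(p,z)$, and take a $k$-cube $Q$ in \eqref{eq:good}. For $p'\in Q$ and $z'\in Z$ we have:
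\begin{itemize}
\item $v_i(p',z')\ge v_i(p,z')>0$ for $i\notin S$;
\item $v_{i_0}(p',z')\ge v_{i_0}(p',z)>0$;
\item $v_i(p',z')>0$ for $i\in S\setminus\{i_0\}$, because one member of $\mathcal F_i$ contains both $(p',z)$ and $(p,z')$, and hence $(p',z')$.
\end{itemize}
So $Q\times Z\subseteq A$, which forces $|Z|<k$.
\end{proof}

Since $d-1\le(s-1)/2$, it remains to bound the set $E_0$ of points of $E$ with at least two directions that are not rich. Label each move in $E_0$ by its direction and by the signs of the increments of $v_s$ and of the $2s$ components of $\sigma_1,\dots,\sigma_s$. Lemma \ref{lem:copy}, with $2K$ in place of $K$, gives $E'\subseteq E_0$ with $|E_0|=O(k|E'|)$. We must show that $D=\lfloor|E'|/\delta(B)\rfloor$ is $O(L^{(s-1)/2})$, and we may assume $D\ge1$.

Call a move \emph{level} if it does not change $\bar\sigma=(\sigma_1,\dots,\sigma_{s-1})$. Let $U$ be the set of directions in which $E'$ has no level move. If $j\notin U$, take a level move in $E'$ in direction $j$, oriented so that $v_s$ increases. From any $e\in E'$ it has $2K$ copies, and they end in $G(e)$ by Proposition \ref{prop:one}(2). So $j$ is rich for $e$. Hence $|U|\ge2$.

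For each $j\in U$ choose a set $T_j$ of $D$ points of $E'$ on a $j$-line. The map $\bar\sigma$ is injective on $T_j$. The map $(p_j)_{j\in U}\mapsto\sum_j\bar\sigma(p_j)$ on $\prod_{j\in U}T_j$ takes $O(L^{s-1})$ values. Within a fiber of this map any entry is determined by the others, so at most $D^{|U|-2}$ tuples of the fiber have a prescribed $j$th entry.

Suppose that $D^2/L^{s-1}$ exceeds a sufficiently large constant. Then some fiber has more than $rD^{|U|-2}$ tuples, so it contains two tuples that differ in every entry. They give moves $u_j$ in $E'$, $j\in U$, whose $\bar\sigma$-increments sum to zero. After exchanging the two tuples if necessary, their $\sigma_s$-increments have a lexicographically nonnegative sum. For $j\notin U$ let $u_j$ be a level move in $E'$ in direction $j$, oriented so that its $\sigma_s$-increment is lexicographically nonnegative.

For every $i\in[s]$, the $\sigma_i$-increments of $u_1,\dots,u_r$ now form a safe tuple. The same is true for any copies of these moves. Fix $e\in E'$ and take $k$ copies $(e,e^j)$ of each $u_j$. By Proposition \ref{prop:one}(1), all $k^r$ mixes lie in $A$. They form a $k$-cube, a contradiction.\qed

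\section{Lower bounds}\label{sec:lower}

The lower bounds are not new. We record them to show how close the upper bounds are.

\begin{fact}[{\cite{Chazelle}; see \cite[Appendix B]{CH}}]\label{fact:ch}
For every $d\ge2$ and arbitrarily large $m$, there are $m$ points and $m$ axis-parallel boxes in $\RR^d$ whose incidence graph is $K_{2,2}$-free and has $\Omega_d(m(\log m/\log\log m)^{d-1})$ edges.
\end{fact}

\begin{prop}
For all $r,k\ge2$ and $s\ge4$, there are arbitrarily large $K_{k,\dots,k}$-free semilinear $r$-hypergraphs of description complexity $(s,1)$ with
\[|E|=\Omega_{r,s}\big(kn^{r-1}(\log n/\log\log n)^{\lfloor s/2\rfloor-1}\big).\]
\end{prop}
\begin{proof}
We argue as in \cite{HMST,CKS}. Take the graph of Fact \ref{fact:ch} with $d=\lfloor s/2\rfloor$ and $m\ge k$. It is defined by $2d\le s$ linear inequalities. Replace every vertex by $k-1$ twins, distinguished by an unused coordinate. The new graph is $K_{k,k}$-free and has $(k-1)^2$ times as many edges. Finally, add $r-2$ parts of size $(k-1)m$ that do not appear in the inequalities.
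\end{proof}

Together with Theorems (A), (B) and (C), this gives the bounds on $\beta(r,s)$ stated in the introduction.

\end{document}
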